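\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\En}{\mathbb E^n}
\newcommand{\Eb}{\mathbb E^3}
\newcommand{\Hn}{\mathbb H^n}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[A sharp Busemann-Petty theorem for plane sections]
{On the Busemann-Petty problem for semiconvex bodies,
and its critical radius in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the positive answer to the Busemann-Petty problem in $\Eb$, and
for two-dimensional sections in $\En$, persists when convexity is weakened to
semiconvexity, and we find the optimal constant in every dimension. As a
consequence we determine all centered convex regions of hyperbolic space in
which the problem has a positive answer. In $\mathbb H^3$ they are those of
diameter at most $2\log(1+\sqrt2)$.
\end{abstract}

\maketitle

Call a set in $\En$ \emph{centered} if it is symmetric about the origin, and
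write $\lambda_k$ for $k$-dimensional Lebesgue measure. Let $2\le k\le n-1$,
and let $K$ and $L$ be centered convex bodies satisfying
\[
\lambda_k(K\cap S)\le\lambda_k(L\cap S)
\]
for every $k$-dimensional subspace $S$. Must
\[
\lambda_n(K)\le\lambda_n(L)\,?
\]
The case $k=n-1$ is the problem of Busemann and Petty \cite{BP}. The general
case was taken up by Zhang \cite{Z1}.

For hyperplanes, counterexamples began with Larman and Rogers \cite{LR} and
reached all $n\ge5$ in the work of Papadimitrakis \cite{P} and Gardner
\cite{G1}. Gardner \cite{G2,G3} proved that the answer is positive in $\Eb$.
It is also positive in $\mathbb E^4$, contrary to what was believed when
\cite{G2} appeared; this is due to Zhang \cite{Z2}, and \cite{GKS} treats all
dimensions at once. Bourgain and Zhang \cite{BZ} gave a negative answer
whenever $k\ge4$ (see also \cite{K,RZ}). The remaining cases were recently
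settled by Lin, Liu, and Xiong \cite{LLX}: for $k=2$ and $k=3$ the answer is
positive for all $n$.

The same question can be asked in the hyperbolic space $\Hn$ of curvature
$-1$, with sections by totally geodesic subspaces through a fixed origin.
Yaskin \cite{Y1,Y2} showed that there the answer is negative for all
$2\le k\le n-1$. In particular, Gardner's theorem fails in $\mathbb H^3$.

We shall prove that for $k=2$ the Euclidean theorem holds under a hypothesis
weaker than convexity, with a constant that cannot be improved, and that for
$k=3$ no weakening of this kind is possible. Hyperbolic convex bodies satisfy
the weaker hypothesis up to a certain size. The hyperbolic problem for $k=2$
therefore has a positive answer up to a critical radius, which we compute
exactly. We know of no earlier positive result covering all sufficiently small
centered convex bodies, even in $\mathbb H^3$.

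Some terminology is needed. Let $B$ be the Euclidean unit ball. A \emph{star
body} is a set $K=\{tu:u\in S^{n-1},\ 0\le t\le\rho_K(u)\}$ whose radial
function $\rho_K$ is positive and continuous. Its gauge is
$\|tu\|_K=t/\rho_K(u)$. For $c\ge0$, we say that a centered star body $K$ is
\emph{$c$-semiconvex} if there is a centered ellipsoid $E\supset K$ such that
\[
\|x\|_K^2+c\,\|x\|_E^2\quad\text{is a convex function of }x .
\]
These classes are linearly invariant and increase with $c$. The value $c=0$
gives the centered convex bodies, and every centered star body with a $C^2$
radial function is $c$-semiconvex for some $c$. For example,
\[
\{x\in\Eb:\ 3(x_1^2+x_2^2)-x_3^2\le1,\ \ 3x_3^2-x_1^2-x_2^2\le1\}
\]
is $1$-semiconvex, with $E=B$. Its side is saddle shaped and its two ends are
hollow.

Given a locally bounded Borel function $f\ge0$ on $\En$, and a Borel subset
$A$ of a $j$-dimensional subspace, put
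\[
\mu_j(A)=\int_Af\,d\lambda_j .
\]
Densities were introduced into the problem by Zvavitch \cite{Zv}. Ordinary
volume corresponds to $f=1$.

The critical constants come from the function
\[
\Phi_n(s)=(n-1)\int_0^s\cosh^{n-2}t\,dt-\frac{\cosh^{n-1}s}{\sinh s},
\qquad s>0,\quad n\ge3 .
\]
Since $\Phi_n'(s)=\cosh^ns/\sinh^2s$, it increases from $-\infty$ to $\infty$.
Let $s_n$ be its zero, and let $c_n=\sinh^2s_n$. We have
$\Phi_3(s)=\sinh s-1/\sinh s$, so
\[
c_3=1,\qquad s_3=\log(1+\sqrt2).
\]

\begin{theorem}\label{one}
Let $n\ge3$, let $K$ be a $c_n$-semiconvex body in $\En$, and let $L$ be a
Borel set. If $\mu_2(K\cap S)\le\mu_2(L\cap S)$ for every two-dimensional
subspace $S$, then
\[
\mu_n(K)\le\mu_n(L).
\]
When $f>0$, equality implies that $K$ and $L$ differ by a null set.

The constant is optimal. If $k=2$ and $c>c_n$, or if $3\le k\le n-1$ and
$c>0$, there are $c$-semiconvex bodies $K$ and $L$ with
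$\lambda_k(K\cap S)<\lambda_k(L\cap S)$ for every $k$-dimensional subspace $S$
and $\lambda_n(K)>\lambda_n(L)$.
\end{theorem}

For convex $K$ and $f=1$, the first assertion is the theorem of \cite{G2} when
$n=3$, and the case $k=2$ of the theorem of \cite{LLX} when $n>3$.

\begin{theorem}\label{two}
Let $D$ be a nonempty open centered convex subset of $\Hn$, and let
$2\le k\le n-1$. The Busemann-Petty problem for $k$-dimensional sections has a
positive answer for all pairs of centered convex bodies in $D$ if and only if
\[
k=2\quad\text{and}\quad\operatorname{diam}D\le2s_n .
\]
In that case the body with the larger sections may be replaced by any Borel
subset of $\Hn$.
\end{theorem}

As in Lutwak's method of intersection bodies \cite{L}, extended in
\cite{Z1,Zv}, the task is to express $\rho_K^{n-2}$ as a positive
superposition of great circles. We use the spherical Radon transform
\[
Rg(u)=\int_{S^2\cap u^\perp}g\,d\lambda_1,\qquad u\in S^2 .
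\]
It is self-adjoint and bijective on smooth even functions. Funk's inversion
formula, in the form \cite[(1)]{G2}, states that
\begin{equation}\label{funk}
2\pi\,(R^{-1}h)(u)=\bar h(1)-\int_0^1\frac{\bar h'(t)}{t}\,dt,
\end{equation}
where $\bar h(t)$ is the mean of $h$ on the circle
$\{\theta\in S^2:\theta\cdot u=t\}$. In particular, $(R^{-1}h)(u)$ depends
continuously on $h$ in the $C^2$ norm.

The plan is to regard a semiconvex body as a convex body $C$ carrying the
weight $(1-|x|^2)^{-n/2}$. Lemma~\ref{spheres} decomposes $C$ into linear
images of $S^2$. On each of these the weight is a power of a quadratic form,
and Lemma~\ref{forms} shows that it is a positive superposition of circles
throughout the required range. Lemma~\ref{examples} provides the matching
counterexamples.

The first lemma is only a tool, and we claim no priority for it. The use of a
determinant of averaged Hessians as a density follows \cite{LLX}. The identity
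\eqref{dh} is a case of the Duistermaat-Heckman formula \cite{DH}, akin to the
dimensional reduction of Parisi and Sourlas \cite{PS}. We prove it directly.

\begin{lemma}\label{spheres}
Let $C$ be a centered convex body in $\En$, $n\ge3$. There is a finite positive
measure $m$ on the injective linear maps $G:\Eb\to\En$ with $G(S^2)\subset C$
such that, for every Borel function $\psi\ge0$,
\begin{equation}\label{mix}
\int_C\psi(x)\,dx=\frac1{4\pi}\int\!\!\int_{S^2}\psi(G\theta)\,d\theta\,dm(G).
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be a polynomial on $\En$ whose Hessian is bounded below by a positive
multiple of the identity. Let $\omega$ be a standard Gaussian vector in $\Eb$.
For a matrix $G=(x,y,z)$ with columns in $\En$, set
\[
U(G)=\mathbf E\,V(G\omega),\qquad H(G)=\mathbf E\,\nabla^2V(G\omega).
\]
We claim that for every $x$,
\begin{equation}\label{dh}
\int_{\En}\!\int_{\En}e^{-U(x,y,z)}\det H(x,y,z)\,dy\,dz
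=(2\pi)^ne^{-U(x,0,0)} .
\end{equation}

Fix $x$, and let $W(y,z)=U(x,y,z)-U(x,0,0)$. Gaussian integration by parts
gives $\nabla_yW=Hy$ and $\nabla_zW=Hz$. Hence $W$ increases from $0$ to
$\infty$, with positive derivative, along each ray from the origin of
$\mathbb E^{2n}$. Consider the form and the vector field
\[
\Omega=\sum_{i,j}H_{ij}\,dy_i\wedge dz_j,\qquad
v=\sum_i(y_i\partial_{z_i}-z_i\partial_{y_i}).
\]
The derivatives $\partial_{y_l}H_{ij}=\mathbf E\,\omega_2V_{ijl}(G\omega)$ and
$\partial_{z_l}H_{ij}=\mathbf E\,\omega_3V_{ijl}(G\omega)$ are symmetric in
$i,j,l$, so $d\Omega=0$. Also $\iota_v\Omega=-dW$. Thus $\Omega$ and $W$ are
invariant under the circle action generated by $v$. By averaging a primitive of
$\Omega$, we obtain an invariant form $\alpha$ with $d\alpha=\Omega$. Cartan's
formula gives $d(\alpha(v))=dW$, and therefore $\alpha(v)=W$. For $t>0$,
Stokes' theorem yields
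\[
\int_{\{W\le t\}}\Omega^n=t^n\int_{\{W=t\}}\beta\wedge(d\beta)^{n-1},
\qquad\beta=\alpha/t .
\]

Radial projection identifies $\{W=t\}$ equivariantly with $S^{2n-1}$, and
$\beta$ with an invariant form satisfying $\beta(v)=1$. The last integral is
the same for all such forms. Indeed, along the segment $\beta_\tau$ joining two
of them its derivative is
$n\int(\beta_1-\beta_0)\wedge(d\beta_\tau)^{n-1}$, and this integrand vanishes
because it has top degree and is annihilated by $\iota_v$. Now
$\Omega^n=\pm n!\det H\,dy\,dz$. Comparison with the case $V(x)=|x|^2/2$
therefore shows that
\[
\int_{\{W\le t\}}\det H\,dy\,dz=\frac{(2\pi t)^n}{n!}.
\]
Integration against $e^{-t}dt$ proves \eqref{dh}.

Write $C=\{x:|\ell_i(x)|\le1,\ i=1,2,\dots\}$ with linear forms $\ell_i$, and
take
\[
V(x)=\frac{|x|^2}{j}+\frac{1}{\mathbf E\,\omega_1^{2j}}
\sum_{i\le j}\ell_i(x)^{2j}.
\]
The positive measure $m_j=(2\pi)^{-n}e^{-U}\det H\,dG$ is invariant under right
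multiplication by $O(3)$. By \eqref{dh}, for each $\theta\in S^2$ its image
under $G\mapsto G\theta$ has density
\[
\exp\Bigl(-|x|^2/j-\sum_{i\le j}\ell_i(x)^{2j}\Bigr).
\]
As $j\to\infty$, these densities tend to $1_C$ off $\partial C$. For large $j$
they are dominated by $\exp(1-\max_{i\le i_0}\ell_i^2)$, which is integrable
for a suitable $i_0$. So they converge in $L^1$. Applying this to the three
columns of $G$, we see that the $m_j$ are bounded and tight. Let $m$ be a weak
limit of a subsequence.

For each $\theta$, the image of $m$ under $G\mapsto G\theta$ is Lebesgue
measure on $C$. This gives \eqref{mix}. Using a countable dense set of
$\theta$, it also gives $G(S^2)\subset C$ for almost all $G$. Finally,
$\int_C|x|^{-2}dx<\infty$, whereas
$\int_{S^2}|G\theta|^{-2}d\theta=\infty$ if $G$ has a nontrivial kernel. Hence
almost every $G$ is injective.
\end{proof}

The next lemma is the source of the constant $c_n$. Its proof includes a
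special case of the fact that products of multiply monotone functions are
multiply monotone; see Williamson \cite{W}.

\begin{lemma}\label{forms}
Let $n\ge3$, and let $Q$ be a quadratic form on $\Eb$ with eigenvalues
$0<p_1\le p_2\le p_3\le(1+c_n)p_1$. Then $R^{-1}(Q^{-n/2})\ge0$ on $S^2$.
\end{lemma}

\begin{proof}
Fix $u\in S^2$. First suppose that $Q(\theta)=1-r^2(\theta\cdot u)^2$ on $S^2$,
where $r=\tanh s>0$. Then $p_3/p_1=\cosh^2s$, so $s\le s_n$. Formula
\eqref{funk} gives
\begin{align*}
2\pi R^{-1}(Q^{-n/2})(u)
&=(1-r^2)^{-n/2}-nr\int_0^r(1-t^2)^{-n/2-1}dt\\
&=\cosh^ns-n\tanh s\int_0^s\cosh^nt\,dt
=-\Phi_n(s)\tanh s\ge0 .
\end{align*}
The last equality uses
$n\int_0^s\cosh^n=\cosh^{n-1}s\,\sinh s+(n-1)\int_0^s\cosh^{n-2}$.
The case $r=0$ is trivial.

We compare the general case with this one. If $P$ is a positive definite
matrix, the determinant of its quadratic form restricted to $\theta^\perp$ is
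$(\det P)\,\theta\cdot P^{-1}\theta$. The formula for the area of an ellipse
thus shows that the Radon transform of $\xi\mapsto1/(\xi\cdot P^{-1}\xi)$ is
$2\pi\sqrt{\det P}\,(\theta\cdot P\theta)^{-1/2}$. Let $a\le b$ be the
eigenvalues of $Q$ restricted to $u^\perp$. It follows that for $\tau\ge0$,
\[
2\pi R^{-1}\bigl((Q+\tau)^{-1/2}\bigr)(u)=F(\tau):=
\frac{\sqrt{(\tau+p_1)(\tau+p_2)(\tau+p_3)}}{(\tau+a)(\tau+b)} .
\]
Put $\gamma=(n-1)/2\ge1$. With $\mathrm B$ denoting the beta function,
\[
\int_\tau^\infty(t-\tau)^{\gamma-1}(Q+t)^{-n/2}dt
=\mathrm B(\gamma,\tfrac12)\,(Q+\tau)^{-1/2},
\]
and the integral converges absolutely in $C^2(S^2)$. Consequently
\begin{equation}\label{weyl}
F(\tau)=\int_\tau^\infty(t-\tau)^{\gamma-1}g(t)\,dt,\qquad
g(t)=\frac{2\pi}{\mathrm B(\gamma,\frac12)}\,
R^{-1}\bigl((Q+t)^{-n/2}\bigr)(u).
\end{equation}
The function $g$ is continuous, and we must show that $g(0)\ge0$.

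Let $F_0$ and $g_0$ be the corresponding functions for the form with eigenvalue
$p_1$ in the direction $u$ and double eigenvalue $p_3$ on $u^\perp$. Since
$(p_3+t)/(p_1+t)\le1+c_n$, the first paragraph gives $g_0(t)\ge0$ for all
$t\ge0$. Moreover $F_0(\tau)=\sqrt{\tau+p_1}/(\tau+p_3)$, so
\[
\frac{F(\tau)}{F_0(\tau)}=\frac{\tau+p_3}{\tau+b}
\Bigl(\frac{\tau+p_2}{\tau+a}\Bigr)^{1/2}
\Bigl(\frac{\tau+p_3}{\tau+a}\Bigr)^{1/2}.
\]
By interlacing, $a\le p_2$ and $b\le p_3$. For $0<q\le p$,
\[
\log\frac{\tau+p}{\tau+q}
=\int_0^\infty e^{-\tau\sigma}\,\frac{e^{-q\sigma}-e^{-p\sigma}}{\sigma}\,d\sigma
\]
is the Laplace transform of a finite positive measure. Expanding the
exponential of $\log(F/F_0)$, we obtain
$F(\tau)/F_0(\tau)=\int e^{-\tau\sigma}d\nu(\sigma)$ for a finite positive
measure $\nu$ on $[0,\infty)$. Thus
\[
F(\tau)=\int\!\!\int_\tau^\infty
(t-\tau)^{\gamma-1}e^{-\tau\sigma}g_0(t)\,dt\,d\nu(\sigma).
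\]
The power series of $e^{(t-\tau)\sigma}$ shows that the kernel
$(t-\tau)^{\gamma-1}e^{-\tau\sigma}$ equals
\[
e^{-t\sigma}\Bigl((t-\tau)^{\gamma-1}
+\sum_{j\ge1}\frac{\sigma^j}{j!\,\mathrm B(\gamma,j)}
\int_\tau^t(w-\tau)^{\gamma-1}(t-w)^{j-1}dw\Bigr).
\]
All terms are nonnegative. By Tonelli's theorem there is a measurable
$g_1\ge0$, independent of $\tau$, such that
$F(\tau)=\int_\tau^\infty(t-\tau)^{\gamma-1}g_1(t)\,dt$.

Together with \eqref{weyl}, this says that the absolutely convergent integral
\[
\int_\tau^\infty(t-\tau)^{\gamma-1}\bigl(g(t)-g_1(t)\bigr)\,dt
\]
vanishes for $\tau>0$. Differentiating repeatedly, we get the same statement,
for almost all $\tau$, with $\gamma$ replaced by $1$ or $1/2$. In the second
case, a further fractional integration of order $1/2$ leads to the first; it
is legitimate because $g-g_1$ is integrable on each $(\tau,\infty)$, $\tau>0$.
Hence $g=g_1\ge0$ almost everywhere, and $g(0)\ge0$ by continuity.
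\end{proof}

The counterexamples start from cylinders, as do those in \cite{G1,P,Y1}, and
end with the perturbation argument of \cite{L,Z1}. The test function is of the
Fourier type used in \cite{K}. The sharp constant appears when the cylinder
collapses to its axis.

\begin{lemma}\label{examples}
Let $f$ be smooth, even, and positive. Let $2\le k\le n-1$ and $s>0$, and
assume that $s>s_n$ if $k=2$. Every neighborhood of a centered segment of
length $2\sinh s$ contains centered star bodies $K$ and $L$ such that
$\|x\|_K^2+|x|^2$ and $\|x\|_L^2+|x|^2$ are convex,
\[
\mu_k(K\cap S)<\mu_k(L\cap S)
\]
for every $k$-dimensional subspace $S$, and $\mu_n(K)>\mu_n(L)$.
\end{lemma}

\begin{proof}
For $k\ge4$, take a convex counterexample for $f=1$ from \cite{BZ,K,RZ}. After
a slight contraction of $K$, all the inequalities hold with a fixed factor to
spare. Now contract both bodies into a ball on which $f$ is sufficiently close
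to $f(0)$.

Let $k=2$ or $3$. Write $x=(x',x_n)$, with the segment on the $x_n$-axis. For
$\delta>0$, consider the even continuous function
\[
\varphi(x)=\operatorname{Re}\,(\delta|x'|+ix_n)^{-k},\qquad x\ne0 .
\]
If $S$ does not contain the axis, then $|x'|$ is a Euclidean norm on $S$, and
\[
(k-1)!\int_{S^{n-1}\cap S}\varphi\,d\lambda_{k-1}
=\int_Se^{-\delta|x'|}\cos x_n\,d\lambda_k(x)>0
\]
by the positivity of the Poisson kernel. By continuity, the left side is
nonnegative for all $S$.

Let $r=\tanh s$, and let $C=\{|x'|\le a,\ |x_n|\le r\}$ with $a>0$ small. Define
$K$ by $\|x\|_K^2=\|x\|_C^2-|x|^2$. It is the image of $C$ under
$x\mapsto x/\sqrt{1-|x|^2}$, so it lies in the interior of the given
neighborhood when $a$ is small. We claim that for suitable $a$ and $\delta$,
\begin{equation}\label{neg}
\int_{S^{n-1}}\rho_K(u)^{n-k}\varphi(u)\,du<0 .
\end{equation}
The function $\|x\|_K^{k-n}\varphi(x)$ is homogeneous of degree $-n$, so we may
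integrate it over the surface $|x'|=1$ instead of the sphere. With $x_n=t/a$
and $\delta=\varepsilon/a$, the integral becomes a positive multiple of
\[
J=\int_{-\infty}^\infty q(t)\operatorname{Re}\,(\varepsilon+it)^{-k}dt,\qquad
q(t)=\bigl(\max\{1,t^2/r^2\}-a^2-t^2\bigr)^{-(n-k)/2}.
\]
Here $q$ is even, bounded, Lipschitz, and smooth near $0$.

If $k=3$, the kernel is $-\frac12\frac{d^2}{dt^2}
\frac{\varepsilon}{\varepsilon^2+t^2}$. Hence $J\to-\frac\pi2q''(0)<0$ as
$\varepsilon\to0$.

If $k=2$, the kernel is $\frac d{dt}\frac t{\varepsilon^2+t^2}$. Hence
$J\to-2\int_0^\infty q'(t)\,t^{-1}dt$ as $\varepsilon\to0$. Splitting this
integral at $t=r$, we find that its limit as $a\to0$ is
\[
2(n-2)\Bigl(\frac{(1-r^2)^{-(n-2)/2}}{(n-1)r}-\int_0^r(1-t^2)^{-n/2}dt\Bigr)
=-\frac{2(n-2)}{n-1}\,\Phi_n(s)<0 .
\]
This proves \eqref{neg}.

Inequality \eqref{neg} survives small uniform changes in $\rho_K$ and
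$\varphi$. We may therefore replace $C$ by a nearby smooth centered convex body
of positive curvature. By adding a small constant and approximating, we may
also replace $\varphi$ by a smooth even function on $S^{n-1}$ whose integral
over every $S^{n-1}\cap S$ is positive. For small $\eta>0$, define a centered
star body $L$ by
\[
\int_{\rho_K(u)}^{\rho_L(u)}f(tu)\,t^{k-1}dt=\eta\,\varphi(u).
\]
Then $\mu_k(L\cap S)>\mu_k(K\cap S)$ for all $S$, while
\[
\mu_n(L)-\mu_n(K)=\eta\int_{S^{n-1}}\rho_K^{n-k}\varphi\,du+O(\eta^2)<0 .
\]
As $\eta\to0$, $\rho_L\to\rho_K$ in $C^2$. So for small $\eta$ the body $L$ lies
in the given neighborhood, and $(\|x\|_L^2+|x|^2)^{1/2}$ is the gauge of a
convex body close to $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
After a linear change of variables, applied also to $f$ and $L$, we can assume
that $E=\sqrt{c_n}\,B$. Then $\|x\|_C^2=\|x\|_K^2+|x|^2$ defines a centered
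convex body $C$, and
\[
\rho_K=\frac{\rho_C}{\sqrt{1-\rho_C^2}},\qquad
\rho_C^2\le\frac{c_n}{1+c_n}.
\]
For a Borel set $A$, let
\[
\psi_A(x)=\int_0^\infty1_A(tx)f(tx)\,t\,dt .
\]
This function is homogeneous of degree $-2$. The derivative of
$(t/\sqrt{1-t^2})^{n-2}$ is $(n-2)t^{n-3}(1-t^2)^{-n/2}$, so polar coordinates
give
\begin{equation}\label{polar}
\begin{split}
\int_A\|x\|_K^{2-n}f(x)\,dx&=\int_{S^{n-1}}\rho_K^{n-2}\psi_A\,du\\
&=(n-2)\int_C(1-|x|^2)^{-n/2}\psi_A(x)\,dx .
\end{split}
\end{equation}

Let $G:\Eb\to\En$ be injective with $G(S^2)\subset C$. The eigenvalues of
$Q(\theta)=|\theta|^2-|G\theta|^2$ lie in $[1/(1+c_n),1]$. By
Lemma~\ref{forms}, $Q^{-n/2}=Rg$ on $S^2$ with $g\ge0$. If $J_G(u)>0$ is the
factor by which $G$ multiplies areas in $u^\perp$, then
\[
R(\psi_A\circ G)(u)=\int_{u^\perp}(1_Af)(Gy)\,d\lambda_2(y)
=\frac{\mu_2(A\cap Gu^\perp)}{J_G(u)} .
\]
Therefore
\[
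\int_{S^2}(1-|G\theta|^2)^{-n/2}\psi_A(G\theta)\,d\theta
=\int_{S^2}\frac{g(u)}{J_G(u)}\,\mu_2(A\cap Gu^\perp)\,du .
\]
By hypothesis, the right side is no larger for $A=K$ than for $A=L$. Integrate
this inequality with respect to the measure $m$ of Lemma~\ref{spheres}. In view
of \eqref{mix} and \eqref{polar},
\[
\int_K\|x\|_K^{2-n}f(x)\,dx\le\int_L\|x\|_K^{2-n}f(x)\,dx .
\]
We may assume that $\mu_n(L)<\infty$, and then both sides are finite. The
function $\|x\|_K^{2-n}$ exceeds $1$ in the interior of $K$ and is less than $1$
outside $K$. It follows that
\[
\mu_n(L)-\mu_n(K)\ge\int(1_L-1_K)\bigl(1-\|x\|_K^{2-n}\bigr)f\,dx
=\int_{K\triangle L}\bigl|1-\|x\|_K^{2-n}\bigr|f\,dx .
\]
This proves the inequality and the statement about equality.

For optimality, choose $s$ as in Lemma~\ref{examples} with $\sinh^2s<c$. Apply
that lemma with $f=1$ and the neighborhood $E=\sqrt c\,B$. Since
$c\|x\|_E^2=|x|^2$, the resulting bodies are $c$-semiconvex.
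\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Represent the point of $\Hn$ at distance $t$ from the origin in the direction
$u$ by $x=(\sinh t)u\in\En$. Totally geodesic subspaces through the origin
become linear subspaces. On one of dimension $j$, the volume element is
\[
\sinh^{j-1}t\,dt\,du=(1+|x|^2)^{-1/2}d\lambda_j(x).
\]
Thus hyperbolic volumes are the measures $\mu_j$ for the single density
$f(x)=(1+|x|^2)^{-1/2}$.

In the Klein model the same point is $(\tanh t)u$, and hyperbolic convexity is
ordinary convexity. Hence a centered star body $K$, in our coordinates, is
hyperbolically convex exactly when $\|x\|_K^2+|x|^2$ is a convex function.

If $\operatorname{diam}D\le2s_n$, every point of $D$ is within distance $s_n$ of
the origin, so $D\subset\sqrt{c_n}\,B$. Every centered hyperbolic convex body in
$D$ is then $c_n$-semiconvex, and Theorem~\ref{one} gives the positive answer
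for $k=2$.

If $\operatorname{diam}D>2s_n$, then $D$ is a neighborhood of a centered segment
of Euclidean length $2\sinh s$ with $s>s_n$. In any case, $D$ is a neighborhood
of such a segment for some $s>0$. Lemma~\ref{examples} therefore supplies a
counterexample in $D$ in all the remaining cases.
\end{proof}

\end{document}
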